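\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[a4paper, total={6in,9in}]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\newcommand{\R}{{\mathbb R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cmin}{c_{\mathrm{min}}}
\newcommand{\cmax}{c_{\mathrm{max}}}
\newcommand{\Emax}{E_{\mathrm{max}}}
\newcommand{\ap}{\mathrm{ap}}
\DeclareMathOperator{\sech}{sech}

\title{\sc A Short Proof of Soliton Amplification in the Forced Korteweg-de Vries Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

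\maketitle

\begin{abstract}
Westdorp and Hupkes showed that a Korteweg-de Vries (KdV) soliton survives weak multiplicative forcing, even when the forcing changes its amplitude by a large factor. We give a short proof of their theorem. An explicit second-order differential operator turns the linearization at the current soliton into the Airy equation, in which the amplitude appears only as a drift speed. One weighted energy inequality then controls the remainder for all time. The proof needs no rescaled frame, no time-dependent weights, no separation of time-scales, and no spectral or semigroup theory for the linearized operator. It also gives sharper error bounds, and it does not require the forcing to decay exponentially.
\end{abstract}

\section{Introduction}

This paper concerns the initial value problem
\begin{equation}\label{eq:kdv}
u_t=-\partial_x^3u-2u\partial_xu+g(t)u,\qquad u(0)=\phi_{c_*}+v_*,
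\end{equation}
for a real function $u$ of $t\in\R^+=[0,\infty)$ and $x\in\R$. Here $g$ is a weak gain or loss, $v_*$ is a small disturbance, and
\[
\phi_c(x)=\tfrac{3c}{2}\sech^2(\sqrt c\,x/2),\qquad c>0,
\]
is the profile of the KdV soliton with speed $c$. The forcing multiplies $\|u\|_{L^2}$ by $\exp\int_0^tg$, which need not be close to one. The solution is therefore expected to move a long way along the soliton family, with an amplitude parameter $c(t)$ and a position $\xi(t)$ close to
\begin{equation}\label{eq:ap}
c_{\ap}(t)=c(0)e^{\frac43\int_0^tg(s)\dd s},\qquad
\xi_{\ap}(t)=\xi(0)+\int_0^tc(s)\dd s+\tfrac23\int_0^t\frac{g(s)}{c^{1/2}(s)}\dd s.
\end{equation}
Westdorp and Hupkes \cite{WH} made this picture rigorous. Our aim is to prove their result by a simpler route.

\subsection*{Stability of forced solitons}

For $g=0$, orbital stability in $H^1$ follows from the conservation laws \cite{Benjamin,BSS}. Pego and Weinstein \cite{PW} proved asymptotic stability in the spaces
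\[
H^s_a=\{y:e^{ax}y\in H^s(\R)\},\qquad \|y\|_{H^s_a}=\|e^{ax}y\|_{H^s},\qquad L^2_a=H^0_a,
\]
and Mizumachi and Tzvetkov \cite{MT} extended their method to data in $L^2$. In these works $c(t)$ stays near $c_*$. The main theorem of \cite{WH} has no such restriction.

\begin{theorem}[{\cite[Theorem 1.1]{WH}}; see Section \ref{sec:proof}]\label{thm:WH}
Let $c_*,\Emax>0$, $w\in(0,\sqrt{c_*}/3)$ and $p\in[0,\frac14)$. There are constants $w_\infty\in(0,w)$, $\delta_1,C_1>0$ and $0<\cmin<c_*<\cmax$ with the following property. Suppose that $E\in(0,\Emax]$, $\epsilon\in(0,1]$ and $v_*\in H^2\cap H^1_w$ obey
\begin{gather*}
\epsilon^p+\epsilon^{1-4p}\le\delta_1/E,\qquad \epsilon^{1-p}\le E,\qquad \epsilon\le\delta_1E,\\
m:=\|v_*\|_{H^1}^2+\|v_*\|_{H^1_w}^2\le\delta_1\epsilon/E,
\end{gather*}
and that $g(t)=\epsilon f(\epsilon t/E)$ for a continuous $f$ with $|f(t)|\le e^{-t}$. Let $u$ solve \eqref{eq:kdv}. Then there are $c,\xi\in C^1(\R^+;\R)$ such that, with $v(t)=u(t,\cdot+\xi(t))-\phi_{c(t)}$, we have for all $t\ge0$
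\begin{enumerate}
\item $e^{\epsilon t/E}\|v(t)\|_{H^1_{w_\infty}}\le C_1\big(\epsilon^{1-2p}+\|v_*\|_{H^1}+\|v_*\|_{H^1_w}\big)$;
\item $\|v(t)\|_{H^1}^2\le C_1E\big(\epsilon^{1-4p}+\|v_*\|_{H^1}+\|v_*\|_{H^1_w}\big)+C_1\frac E\epsilon m$;
\item $|c(t)-c_{\ap}(t)|\le C_1\|v_*\|_{H^1_w}+C_1E\big(\epsilon^{1-4p}+\|v_*\|_{H^1}\big)+C_1\frac E\epsilon m$;
\item $|\xi(t)-\xi_{\ap}(t)|\le C_1\|v_*\|_{H^1_w}+C_1E\big(\epsilon^{1-4p}+\|v_*\|_{H^1}\big)+C_1\frac E\epsilon m$.
\end{enumerate}
In addition, $c(t)$ stays in $[\cmin,\cmax]$ and has a limit as $t\to\infty$.
\end{theorem}

Our argument does not use the special form of $g$. It proves the following statement, from which Theorem \ref{thm:WH} follows by substitution.

\begin{theorem}[See Section \ref{sec:proof}]\label{thm:main}
Let $c_*,\Emax>0$, put
\begin{equation}\label{eq:range}
\cmin=\tfrac14c_*e^{-4\Emax/3},\qquad \cmax=4c_*e^{4\Emax/3},\qquad I=[\cmin,\cmax],
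\end{equation}
and let $0<a<\frac12\sqrt{\cmin}$. There are $\delta,\beta,C>0$ with the following property. Suppose that $g:\R^+\to\R$ is continuous, that $v_*\in H^1\cap H^1_a$, and that
\begin{equation}\label{eq:small}
\|g\|_{L^1}\le\Emax,\qquad \mu:=\|v_*\|_{H^1}^2+\|v_*\|_{H^1_a}^2+\|g\|_{L^2}^2\le\delta.
\end{equation}
Then the solution $u$ of \eqref{eq:kdv} is global, and there are $c\in C^1(\R^+;I)$ and $\xi\in C^1(\R^+;\R)$ such that $v(t)=u(t,\cdot+\xi(t))-\phi_{c(t)}$ satisfies
\begin{gather}
\|v(t)\|_{H^1_a}^2\le Ce^{-\beta t}\|v_*\|_{H^1_a}^2+C\int_0^te^{-\beta(t-s)}g(s)^2\dd s,\label{eq:main1}\\
\|v(t)\|_{H^1}^2+|c(t)-c_{\ap}(t)|+|\xi(t)-\xi_{\ap}(t)|\le C\mu\label{eq:main2}
\end{gather}
for all $t\ge0$. In addition, $c(t)$ has a limit as $t\to\infty$.
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item The deduction in Section \ref{sec:proof} shows that the two hypotheses of Theorem \ref{thm:WH} involving $p$ can be dropped, and that $\epsilon^{1-2p}$ and $\epsilon^{1-4p}$ can be replaced by $\epsilon$ in its conclusions. The assumption $v_*\in H^2$ is not needed either.
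\item If $g(t)=\epsilon f(\epsilon t/E)$, then $\|g\|_{L^1}=E\|f\|_{L^1}$ and $\|g\|_{L^2}^2=\epsilon E\|f\|_{L^2}^2$. For small $\epsilon$, Theorem \ref{thm:main} thus covers every continuous $f\in L^1\cap L^\infty$, an extension anticipated in \cite{WH}.
\end{enumerate}
\end{remarks}

\subsection*{Approach}

The remainder $v$ is driven by the linearized operator
\[
\cL_c=-\partial_x^3+c\partial_x-2\partial_x(\phi_c\,\cdot)
\]
at $c=c(t)$, and the difficulty is that $\cL_{c(t)}$ does not stay close to any fixed operator. In \cite{WH} the solution is rescaled so that the semigroup bounds of \cite{PW} apply. This creates an unbounded term $x\partial_xv$, which is handled with asymmetric time-dependent weights and with separate Duhamel arguments for short and long times. A later paper by the same authors \cite{WH2} bounds exit times for a noisy version of \eqref{eq:kdv} with $v_*=0$ and integrable $g$. There the operator is frozen on successive time intervals, each with its own local modulation parameters. Holmer and Zhang \cite{HZ} use a weighted energy inequality for a stochastic problem in which $c(t)$ stays in a small interval. All three works rest on the linear stability theorem of \cite{PW}.

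We replace that theorem, and the devices needed to apply it, by the differential operator
\begin{equation}\label{eq:D}
\cD_c=\partial_x^2+q_c\partial_x+c,\qquad q_c(x)=2\sqrt c\tanh(\sqrt c\,x/2).
\end{equation}
Its kernel is the tangent space of the soliton family, and
\[
\cD_c\cL_c=(-\partial_x^3+c\partial_x)\cD_c.
\]
Thus $z=\cD_{c(t)}v$ solves an Airy equation with drift speed $c(t)$ and a small source. In a weighted space this equation is dissipative, and its Fourier modes decouple however far $c(t)$ travels.

Several of the ingredients have earlier sources. The intertwining identity is a physical-space form of the classical link between the linearized KdV equation and squared eigenfunctions \cite{Sachs}: the function $\cD_c^*e^{ikx}=(ik-q_c/2)^2e^{ikx}$ is a multiple of a squared Jost solution of $-\partial_x^2-\phi_c/3$. Mizumachi \cite{Mizumachi} deduced the weighted linear stability of KdV solitons from that of the zero solution by a linearized B\"acklund transformation, as he and Pego \cite{MP} had done for the Toda lattice. Estimating a transformed remainder in place of $v$ is also a familiar step in virial arguments \cite{Martel,KMM}. The dissipativity of the weighted Airy flow is due to Kato \cite{Kato}. Our orthogonality conditions and our $H^1$ energy functional are those of \cite{PW,MT,WH}. What we add is the use of $\cD_{c(t)}$ along the moving amplitude, which reduces the non-autonomous problem to the single estimate of Section \ref{sec:weighted}. Apart from textbook analysis, the only results we quote are linear estimates for the Airy group, and these serve only for local well-posedness.

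\subsection*{Outline}

Section \ref{sec:modulation} sets up the modulation equations, and Section \ref{sec:linear} establishes the properties of $\cD_c$. The weighted and unweighted norms of $v$ are bounded in Sections \ref{sec:weighted} and \ref{sec:energy}. Both theorems are then proved in Section \ref{sec:proof}. Appendix \ref{app:local} contains the routine local theory for \eqref{eq:kdv}.

\section{Modulation system}\label{sec:modulation}

We work in the following setting.
\begin{itemize}
\item[\textbf{S1}] \textit{The constants $c_*,\Emax,a$ and the interval $I$ are as in Theorem \ref{thm:main}. The continuous function $g$ and the disturbance $v_*\in H^1\cap H^1_a$ satisfy \eqref{eq:small} with $\delta$ sufficiently small.}
\end{itemize}
The notation $A\lesssim B$ means that $A\le CB$ with $C$ depending only on $c_*,\Emax$ and $a$. We write $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing, extended to $H^s_a\times H^{-s}_{-a}$.

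By a solution on $[0,T]$ we mean a distributional solution $u\in C([0,T];H^1)$ with $\partial_xu\in L^1(0,T;L^\infty)$. This includes the solutions in $C([0,T];H^2)$ considered in \cite{WH}.

\begin{lemma}[See Appendix \ref{app:local}]\label{lem:local}
Assume S1. Then \eqref{eq:kdv} has a unique maximal solution $u$. It is continuous with values in $H^1\cap H^1_a$ and $C^1$ with values in $H^{-2}_a$. If its lifespan is finite, then it is unbounded in $H^1\cap H^1_a$. Moreover,
\begin{equation}\label{eq:balance}
\partial_t\int_\R u^2\dd x=2g\int_\R u^2\dd x,\qquad
\partial_t\int_\R\big(\tfrac12u_x^2-\tfrac13u^3\big)\dd x=g\int_\R(u_x^2-u^3)\dd x.
\end{equation}
\end{lemma}

We look for parameters $c(t)$ and $\xi(t)$ such that
\begin{equation}\label{eq:orth}
\langle v,\phi_c\rangle=\langle v,\zeta_c\rangle=0,\qquad\text{where}\quad \zeta_c(x)=\int_{-\infty}^x\partial_c\phi_c(y)\dd y
\end{equation}
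and $v(t)=u(t,\cdot+\xi(t))-\phi_{c(t)}$. For $c>a^2$, both test functions depend smoothly on $c$ in every $H^s_{-a}$. Since $2a<\sqrt{\cmin}$, we also have
\begin{equation}\label{eq:decay}
|\phi_c|+|\partial_x\phi_c|+|\partial_c\phi_c|\lesssim e^{-2a|x|},\qquad c\in I.
\end{equation}
Differentiating the profile equation
\begin{equation}\label{eq:profile}
-\partial_x^2\phi_c+c\phi_c-\phi_c^2=0
\end{equation}
in $x$ and in $c$ gives $\cL_c^*\phi_c=0$ and $\cL_c^*\zeta_c=\phi_c$. From $\int\phi_c=6c^{1/2}$, $\int\phi_c^2=6c^{3/2}$ and the oddness of $\zeta_c-\frac32c^{-1/2}$ we find
\begin{equation}\label{eq:products}
\langle\partial_c\phi_c,\phi_c\rangle=-\langle\partial_x\phi_c,\zeta_c\rangle=\tfrac92c^{1/2},\qquad
\langle\partial_c\phi_c,\zeta_c\rangle=\tfrac92c^{-1},\qquad
\langle\phi_c,\zeta_c\rangle=9.
\end{equation}

Let $F(y,c,\xi)\in\R^2$ consist of the two pairings in \eqref{eq:orth}, evaluated at $v=y(\cdot+\xi)-\phi_c$. Moving the shift onto the test functions shows that $F$ is smooth on $H^{-2}_a\times(a^2,\infty)\times\R$. By \eqref{eq:products}, its Jacobian with respect to $(c,\xi)$ is $-K_c(v)$, where
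\[
K_c(v)=\frac92\begin{bmatrix}c^{1/2}&0\\c^{-1}&c^{1/2}\end{bmatrix}
+\begin{bmatrix}-\langle v,\partial_c\phi_c\rangle&\langle v,\partial_x\phi_c\rangle\\-\langle v,\partial_c\zeta_c\rangle&\langle v,\partial_c\phi_c\rangle\end{bmatrix}.
\]
The implicit function theorem at $(\phi_{c_*},c_*,0)$ therefore provides $(c_0,\xi_0)$ with $F(u(0),c_0,\xi_0)=0$ and $|c_0-c_*|+|\xi_0|\lesssim\|v_*\|_{H^1_a}$. The corresponding remainder is $v(0)=(\phi_{c_*}+v_*)(\cdot+\xi_0)-\phi_{c_0}$, so
\begin{equation}\label{eq:initial}
|c_0-c_*|+\|v(0)\|_{H^1_a}\lesssim\|v_*\|_{H^1_a},\qquad \|v(0)\|_{H^1}^2\lesssim\mu.
\end{equation}

Our estimates are derived under the following bootstrap condition. The radius $\eta\in(0,1]$ will be chosen in terms of $c_*,\Emax$ and $a$. Implicit constants never depend on $\eta$ or $T$.
\begin{itemize}
\item[\textbf{C1}] \textit{The solution $u$ exists on $[0,T]$, and the functions $c\in C^1([0,T];I)$ and $\xi\in C^1([0,T];\R)$ start at $c_0$ and $\xi_0$. On $[0,T]$, the remainder satisfies \eqref{eq:orth} and $\|v\|_{H^1}+\|v\|_{H^1_a}\le\eta$.}
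\end{itemize}
Write $\omega=\xi_t-c$. Under C1 we have $v\in C^1([0,T];H^{-2}_a)$, and \eqref{eq:kdv} becomes
\begin{equation}\label{eq:v}
v_t=\cL_cv+\omega\,\partial_x(\phi_c+v)-c_t\,\partial_c\phi_c+g(\phi_c+v)-\partial_x(v^2).
\end{equation}

\begin{lemma}\label{lem:modulation}
Assume S1 and C1 with $\eta$ sufficiently small. Then on $[0,T]$ the matrix $K_c(v)$ is invertible, and
\begin{align}
|c_t-\tfrac43cg|+|\omega-\tfrac23c^{-1/2}g|&\lesssim g^2+\|v\|_{L^2_a}^2,\label{eq:mod1}\\
|c_t|+|\omega|&\lesssim|g|+\|v\|_{L^2_a}^2.\label{eq:mod2}
\end{align}
\end{lemma}

\begin{proof}
Differentiate \eqref{eq:orth} in time and insert \eqref{eq:v}. The terms $\cL_cv$ and $gv$ drop out by \eqref{eq:orth}, which leaves
\[
K_c(v)\begin{bmatrix}c_t\\\omega\end{bmatrix}
=g\begin{bmatrix}6c^{3/2}\\9\end{bmatrix}+\begin{bmatrix}\langle v^2,\partial_x\phi_c\rangle\\\langle v^2,\partial_c\phi_c\rangle\end{bmatrix}
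=gK_c(0)\begin{bmatrix}\frac43c\\[2pt]\frac23c^{-1/2}\end{bmatrix}+O\big(\|v\|_{L^2_a}^2\big)
\]
in view of \eqref{eq:decay}. Since $K_c(v)=K_c(0)+O(\|v\|_{L^2_a})$, this matrix has a uniformly bounded inverse when $\eta$ is small. The left-hand side of \eqref{eq:mod1} is thus $O(|g|\|v\|_{L^2_a}+\|v\|_{L^2_a}^2)$, and both bounds follow.
\end{proof}

\section{Reduction to the Airy equation}\label{sec:linear}

This section collects what we need about the operator \eqref{eq:D}. The function $q_c$ and each of its derivatives in $x$ and $c$ are bounded on $\R$, uniformly for $c\in I$. Hence $\cD_c:H^s_a\to H^{s-2}_a$ is bounded for every $s$, and it depends smoothly on $c\in I$ in operator norm.

\begin{proposition}\label{prop:D}
Assume S1 and let $c\in I$. Then
\begin{enumerate}
\item the solutions of $\cD_cy=0$ are the linear combinations of $\partial_x\phi_c$ and $\partial_c\phi_c$;
\item $\cD_c\cL_c=(-\partial_x^3+c\partial_x)\cD_c$;
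\item every $v\in H^1_a$ that satisfies \eqref{eq:orth} obeys $\|v\|_{H^1_a}\lesssim\|\cD_cv\|_{H^{-1}_a}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $q=q_c$ and $\phi=\phi_c$, and let primes denote $x$-derivatives. The explicit formulas give
\[
q=-2\phi'/\phi,\qquad q'=\tfrac23\phi=c-\tfrac14q^2.
\]

\emph{Item 1.} These relations show that $(\log\phi)''+\frac13\phi=0$ and that
\[
\cD_cy=(\partial_x+\tfrac12q)^2y+\tfrac13\phi y=\phi\big((y/\phi)''+\tfrac13y\big).
\]
Differentiating $(\log\phi)''+\frac13\phi=0$ in $x$ and in $c$ therefore gives $\cD_c\phi'=\cD_c\partial_c\phi=0$. One of these two nonzero solutions is odd and the other is even, so they span the solution space of this second-order equation.

\emph{Item 2.} Put $A=-\partial_x^3+c\partial_x$, so that $\cL_cy=Ay-3(q'y)'$. The product rule gives
\begin{align*}
(\cD_cA-A\cD_c)y&=3q'y'''+3q''y''+(q'''-cq')y',\\
\cD_c\big((q'y)'\big)&=q'y'''+(3q''+qq')y''+(3q'''+2qq''+cq')y'+(\cD_cq'')y,
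\end{align*}
and hence
\[
(A\cD_c-\cD_c\cL_c)y=3(2q''+qq')y''+(8q'''+6qq''+4cq')y'+3(\cD_cq'')y.
\]
From $q'=c-\frac14q^2$ we get $2q''=-qq'$ and $2q'''=-(q')^2-qq''$. The first coefficient is thus zero, and the second equals $q'(4c-4q'-q^2)=0$. The third vanishes by item 1, since $q''=\frac23\phi'$.

\emph{Item 3.} Suppose that no uniform bound holds. Then there are $c_n\in I$ and unit vectors $v_n\in H^1_a$, satisfying \eqref{eq:orth} at $c_n$, with $\cD_{c_n}v_n\to0$ in $H^{-1}_a$. Along a subsequence, $c_n\to c$ and $v_n\rightharpoonup v$ in $H^1_a$, and then $\cD_cv_n\to0$ in $H^{-1}_a$ as well. The limit satisfies $\cD_cv=0$ and \eqref{eq:orth}, so $v=0$ by item 1 and \eqref{eq:products}.

We now compare $\cD_c$ with its limits $(\partial_x\pm\sqrt c)^2$ at $\pm\infty$. Choose smooth functions with $\chi_++\chi_-=1$ and $\chi_\pm(x)=1$ for $\pm x\ge1$. Then
\[
(\partial_x\pm\sqrt c)^2(\chi_\pm v_n)=\chi_\pm\cD_cv_n+\big(2\chi_\pm'+\chi_\pm(\pm2\sqrt c-q)\big)v_n'+(\chi_\pm''\pm2\sqrt c\,\chi_\pm')v_n.
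\]
The coefficients in the last two terms vanish at infinity, so multiplication by them is compact from $L^2_a$ to $H^{-1}_a$ by Rellich's theorem. As $v_n\rightharpoonup0$ in $H^1_a$, the right-hand side tends to zero in $H^{-1}_a$. After conjugation by $e^{ax}$, the operator on the left has symbol $(ik-a\pm\sqrt c)^2$, whose modulus is $k^2+(\sqrt c\mp a)^2\gtrsim1+k^2$. Hence $\chi_\pm v_n\to0$ in $H^1_a$ for both signs, which contradicts $\|v_n\|_{H^1_a}=1$.
\end{proof}

\section{Weighted control}\label{sec:weighted}

We can now bound the weighted norm of $v$ on all of $[0,T]$ in one step. Fix
\[
\beta=\tfrac12\min\{3a,\ a(\cmin-a^2)\}>0.
\]

\begin{proposition}\label{prop:weighted}
Assume S1 and C1 with $\eta$ sufficiently small. Then \eqref{eq:main1} holds on $[0,T]$ with $C\lesssim1$. In particular,
\begin{equation}\label{eq:integrated}
\sup_{t\in[0,T]}\|v(t)\|_{H^1_a}^2+\int_0^T\big(g(t)^2+\|v(t)\|_{H^1_a}^2\big)\dd t\lesssim\mu.
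\end{equation}
\end{proposition}

\begin{proof}
Set $z(t)=\cD_{c(t)}v(t)$, so that $z\in C([0,T];H^{-1}_a)\cap C^1([0,T];H^{-4}_a)$. By \eqref{eq:v} and items 1 and 2 of Proposition \ref{prop:D},
\[
z_t=(-\partial_x^3+c\partial_x)z+r,\qquad
r=\cD_c\big(\omega v_x+g(\phi_c+v)-2vv_x\big)+c_t(\partial_cq_c)v_x.
\]
Using $\|v\|_{L^\infty}\le\|v\|_{H^1}$, condition C1, the bound \eqref{eq:mod2} and item 3 of Proposition \ref{prop:D}, we get
\begin{equation}\label{eq:r}
\|r\|_{H^{-2}_a}\lesssim|g|+\big(|\omega|+|g|+\|v\|_{L^\infty}+|c_t|\big)\|v\|_{H^1_a}\lesssim|g|+\eta\|z\|_{H^{-1}_a}.
\end{equation}

Let $Z(t,k)$ and $R(t,k)$ be the spatial Fourier transforms of $e^{ax}z$ and $e^{ax}r$. Then $Z_t=\lambda Z+R$, where $\lambda=-(ik-a)^3+c(t)(ik-a)$ satisfies
\[
\operatorname{Re}\lambda=-3ak^2-a\big(c(t)-a^2\big)\le-2\beta(1+k^2).
\]
Young's inequality gives
\[
\partial_t|Z|^2\le-4\beta(1+k^2)|Z|^2+2|Z||R|\le-2\beta|Z|^2+\frac{|R|^2}{2\beta(1+k^2)}.
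\]
Multiply by $e^{\beta t}(1+k^2)^{-1}$ and integrate in time and over $|k|\le N$, which is legitimate because $Z\in C^1([0,T];L^2(-N,N))$. Letting $N\to\infty$, we obtain
\[
e^{\beta t}\|z(t)\|_{H^{-1}_a}^2+\beta\int_0^te^{\beta s}\|z(s)\|_{H^{-1}_a}^2\dd s
\le\|z(0)\|_{H^{-1}_a}^2+\frac1{2\beta}\int_0^te^{\beta s}\|r(s)\|_{H^{-2}_a}^2\dd s.
\]
Now insert \eqref{eq:r}. For small $\eta$, the contribution of $\eta\|z\|_{H^{-1}_a}$ is absorbed by the integral on the left. Since $\|v(t)\|_{H^1_a}\lesssim\|z(t)\|_{H^{-1}_a}$, and $\|z(0)\|_{H^{-1}_a}\lesssim\|v_*\|_{H^1_a}$ by \eqref{eq:initial}, this proves \eqref{eq:main1}. Taking the supremum and the integral of \eqref{eq:main1} over $[0,T]$ gives \eqref{eq:integrated}.
\end{proof}

\section{Energy balance}\label{sec:energy}

The unweighted norm is controlled, as in \cite{PW,WH}, by the functional
\[
\mathcal E_c[u]=\int_\R\big(\tfrac12u_x^2+\tfrac c2u^2-\tfrac13u^3\big)\dd x,
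\]
of which $\phi_c$ is a critical point by \eqref{eq:profile}.

\begin{proposition}\label{prop:energy}
Assume S1 and C1 with $\eta$ sufficiently small. Then $\|v(t)\|_{H^1}^2\lesssim\mu$ on $[0,T]$.
\end{proposition}

\begin{proof}
With $c=c(t)$, set
\[
\cJ=\mathcal E_c[u]-\mathcal E_c[\phi_c]=\int_\R\big(\tfrac12v_x^2+\tfrac c2v^2-\phi_cv^2-\tfrac13v^3\big)\dd x.
\]
For $\eta\le\cmin$ we have $\frac c2v^2-\frac13v^3\ge\frac16\cmin v^2$. Hence \eqref{eq:decay}, \eqref{eq:integrated} and \eqref{eq:initial} give
\begin{equation}\label{eq:J}
\|v(t)\|_{H^1}^2\lesssim|\cJ(t)|+\mu,\qquad |\cJ(0)|\lesssim\mu.
\end{equation}
Criticality implies $\frac{\mathrm d}{\mathrm dc}\mathcal E_c[\phi_c]=\frac12\|\phi_c\|_{L^2}^2$. Using \eqref{eq:balance}, and then \eqref{eq:profile} and $\langle v,\phi_c\rangle=0$, we compute
\begin{align*}
\cJ_t&=g\int_\R(u_x^2+cu^2-u^3)\dd x+\tfrac12c_t\big(\|u\|_{L^2}^2-\|\phi_c\|_{L^2}^2\big)\\
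&=-g\langle\phi_c^2,v\rangle+g\int_\R(v_x^2+cv^2-3\phi_cv^2-v^3)\dd x+\tfrac12c_t\|v\|_{L^2}^2.
\end{align*}
By \eqref{eq:mod2} and C1, it follows that $|\cJ_t|\lesssim g^2+\|v\|_{L^2_a}^2+|g|\|v\|_{H^1}^2$. Together with \eqref{eq:integrated} and \eqref{eq:J}, this yields
\[
\|v(t)\|_{H^1}^2\lesssim\mu+\int_0^t|g(s)|\,\|v(s)\|_{H^1}^2\dd s.
\]
Gr\"onwall's inequality and $\|g\|_{L^1}\le\Emax$ finish the proof.
\end{proof}

\section{Proof of main results}\label{sec:proof}

It remains to remove the bootstrap condition and then to specialize the forcing.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\eta$ so that Lemma \ref{lem:modulation} and Propositions \ref{prop:weighted} and \ref{prop:energy} apply, and suppose that C1 holds on $[0,T]$. Integrating \eqref{eq:mod1} and using \eqref{eq:integrated}, we find
\[
|\log c(t)-\log c_{\ap}(t)|+|\xi(t)-\xi_{\ap}(t)|\lesssim\mu.
\]
Also $|\log(c_{\ap}(t)/c_0)|\le\frac43\Emax$, and $|c_0-c_*|\lesssim\mu^{1/2}$ by \eqref{eq:initial}. Combined with the two propositions, this proves \eqref{eq:main1} and \eqref{eq:main2} on $[0,T]$. If $\delta$ is small enough, independently of $T$, it also gives
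\begin{equation}\label{eq:improved}
c(t)\in[2\cmin,\tfrac12\cmax],\qquad \|v(t)\|_{H^1}+\|v(t)\|_{H^1_a}\le\tfrac12\eta,\qquad t\in[0,T].
\end{equation}

For small $\delta$, the bounds \eqref{eq:improved} hold at $t=0$ by \eqref{eq:initial}. The implicit function theorem, applied to $F(u(t),c,\xi)=0$, then shows that C1 holds for some $T>0$. Let $T_*$ be the supremum of all such $T$. The parameters belonging to different $T$ agree on their common domain, because $K_c(v)$ is invertible along them.

Suppose that $T_*<\infty$. By \eqref{eq:mod2}, the derivatives $c_t$ and $\xi_t$ are bounded on $[0,T_*)$, so $c$ and $\xi$ have limits at $T_*$. In particular $u=(\phi_c+v)(\cdot-\xi)$ stays bounded in $H^1\cap H^1_a$, and it extends past $T_*$ by Lemma \ref{lem:local}. By continuity, \eqref{eq:orth} and \eqref{eq:improved} hold at $T_*$. The implicit function theorem now extends C1 past $T_*$, a contradiction.

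Thus $T_*=\infty$. Finally, $c_t\in L^1(\R^+)$ by \eqref{eq:mod2} and \eqref{eq:integrated}, so $c(t)$ converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:WH}]
Take $\cmin,\cmax$ from \eqref{eq:range} and put $w_\infty=a=\frac13\min\{w,\sqrt{\cmin}\}$. Implicit constants may now depend on $w$. Write $\gamma=\epsilon/E\le\delta_1$. Since $|g(t)|\le\epsilon e^{-\gamma t}$, we have $\|g\|_{L^1}\le E\le\Emax$ and $\|g\|_{L^2}^2\le\frac12\epsilon E$. The inequality $e^{ax}\le1+e^{wx}$ gives $\|v_*\|_{H^1_a}^2\lesssim m$. Therefore
\[
\mu\lesssim m+\epsilon E\le\delta_1^2+\delta_1\Emax^2,
\]
and Theorem \ref{thm:main} applies once $\delta_1\le\min\{1,\beta/4\}$ is small enough. As $2\gamma\le\beta/2$, the bound \eqref{eq:main1} gives
\[
\|v(t)\|_{H^1_a}^2\lesssim(m+\epsilon^2)e^{-2\gamma t}.
\]
This implies item 1, because $\epsilon\le\epsilon^{1-2p}$. Since $\epsilon\le\epsilon^{1-4p}$ and $E/\epsilon\ge1$, we also have $\mu\lesssim E\epsilon^{1-4p}+\frac E\epsilon m$. Items 2, 3 and 4 therefore follow from \eqref{eq:main2}. The range and the convergence of $c$ are part of Theorem \ref{thm:main}.
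\end{proof}

\appendix

\section{Local well-posedness}\label{app:local}

We check that the contraction argument of Kenig, Ponce and Vega \cite{KPV93} accommodates the forcing and the weight. Let $S(t)=e^{-t\partial_x^3}$ and $0<T\le1$, and let a subscript $T$ indicate a norm over $t\in[0,T]$. The Strichartz, local smoothing and maximal function estimates of \cite{KPV91,KPV93} state that
\begin{equation}\label{eq:KPV}
\|\partial_xS(t)y\|_{L^4_TL^\infty_x}+\|\partial_x^2S(t)y\|_{L^\infty_xL^2_T}+\|S(t)y\|_{L^2_xL^\infty_T}\lesssim\|y\|_{H^1}.
\end{equation}
The group $S(t)$ is unitary on every $H^s$. For $t\ge0$, the operator $e^{ax}S(t)e^{-ax}$ is the Fourier multiplier $e^{-t(ik-a)^3}$, of modulus $e^{t(a^3-3ak^2)}$ \cite{Kato}. Hence
\begin{equation}\label{eq:Kato}
\|S(t)y\|_{H^1_a}\lesssim\min\big\{\|y\|_{H^1_a},\ t^{-1/2}\|y\|_{L^2_a}\big\},\qquad 0<t\le1.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:local}]
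\emph{Existence.} Let $X$ be the space of $u\in C([0,T];H^1\cap H^1_a)$ for which
\[
\|u\|_X=\|u\|_{L^\infty_T(H^1\cap H^1_a)}+\|u_x\|_{L^4_TL^\infty_x}+\|u_{xx}\|_{L^\infty_xL^2_T}+\|u\|_{L^2_xL^\infty_T}
\]
is finite. H\"older's inequality gives
\[
\|u\tilde u_{xx}\|_{L^2_TL^2_x}\le\|u\|_{L^2_xL^\infty_T}\|\tilde u_{xx}\|_{L^\infty_xL^2_T},\qquad
\|u_x\tilde u_x\|_{L^2_TL^2_x}\le\|u_x\|_{L^4_TL^\infty_x}\|\tilde u_x\|_{L^\infty_TL^2_x}.
\]
Together with $H^1\subset L^\infty$, this shows that
\begin{equation}\label{eq:bilinear}
\|\partial_x(u\tilde u)\|_{L^2_TH^1}+\|\partial_x(u\tilde u)\|_{L^\infty_TL^2_a}\lesssim\|u\|_X\|\tilde u\|_X.
\end{equation}
By \eqref{eq:KPV}--\eqref{eq:bilinear} and Minkowski's inequality, we have $\|S(t)y\|_X\lesssim\|y\|_{H^1\cap H^1_a}$ and
\[
\Big\|\int_0^tS(t-s)\big(gu-\partial_x(u\tilde u)\big)(s)\dd s\Big\|_X\lesssim\big(\|g\|_{L^1(0,T)}+T^{1/2}\|\tilde u\|_X\big)\|u\|_X.
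\]
The Duhamel map of \eqref{eq:kdv} is thus a contraction on a ball of $X$, for a time $T$ determined by $\|u(0)\|_{H^1\cap H^1_a}$ and a local bound on $g$. Repeating this gives a maximal solution and the continuation criterion. The equation itself shows that $u$ is $C^1$ with values in $H^{-2}_a$.

\emph{Uniqueness.} If $u$ and $\tilde u$ are solutions, then $y=u-\tilde u$ satisfies $y_t+y_{xxx}=gy-((u+\tilde u)y)_x$. The right-hand side is continuous in $L^2$, so the unitarity of $S(t)$ gives
\[
\partial_t\|y\|_{L^2}^2=\int_\R\big(2g-(u+\tilde u)_x\big)y^2\dd x.
\]
Gr\"onwall's inequality yields uniqueness. The choice $\tilde u=0$ yields the first identity in \eqref{eq:balance}.

\emph{The second identity.} It suffices to work on an interval where $u\in X$. Let $\rho_n$ be standard mollifiers in $x$, and put $u_n=\rho_n*u$ and $h_n=\partial_x(\rho_n*u^2-u_n^2)$. Then $\partial_tu_n=-\partial_x(\partial_x^2u_n+u_n^2)+gu_n-h_n$, so
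\[
\partial_t\int_\R\big(\tfrac12(\partial_xu_n)^2-\tfrac13u_n^3\big)\dd x
=g\int_\R\big((\partial_xu_n)^2-u_n^3\big)\dd x-\langle\partial_xu_n,\partial_xh_n\rangle+\langle u_n^2,h_n\rangle.
\]
We have $u_n\to u$ in $C([0,T];H^1)$ and $h_n\to0$ in $C([0,T];L^2)$. By \eqref{eq:bilinear} and $\|u_n\|_X\lesssim\|u\|_X$, the sequence $h_n$ is bounded in $L^2_TH^1$, and so it tends to zero weakly in that space. The time integrals of the last two terms therefore vanish as $n\to\infty$, which proves the identity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Benjamin} T.~B. Benjamin. The stability of solitary waves. \emph{Proc. Roy. Soc. London Ser. A}, 328:153--183, 1972.

\bibitem{BSS} J.~L. Bona, P.~E. Souganidis, and W.~A. Strauss. Stability and instability of solitary waves of Korteweg-de Vries type. \emph{Proc. Roy. Soc. London Ser. A}, 411:395--412, 1987.

\bibitem{HZ} J.~Holmer and K.~Z. Zhang. A closed speed--position SDE for KdV solitons under multiplicative noise. arXiv:2611.37818, 2026.

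\bibitem{Kato} T.~Kato. On the Cauchy problem for the (generalized) Korteweg-de Vries equation. In \emph{Studies in Applied Mathematics}, Adv. Math. Suppl. Stud. 8, pages 93--128. Academic Press, 1983.

\bibitem{KPV91} C.~E. Kenig, G.~Ponce, and L.~Vega. Well-posedness of the initial value problem for the Korteweg-de Vries equation. \emph{J. Amer. Math. Soc.}, 4:323--347, 1991.

\bibitem{KPV93} C.~E. Kenig, G.~Ponce, and L.~Vega. Well-posedness and scattering results for the generalized Korteweg-de Vries equation via the contraction principle. \emph{Comm. Pure Appl. Math.}, 46:527--620, 1993.

\bibitem{KMM} M.~Kowalczyk, Y.~Martel, and C.~Mu\~noz. Soliton dynamics for the 1D NLKG equation with symmetry and in the absence of internal modes. \emph{J. Eur. Math. Soc.}, 24:2133--2167, 2022.

\bibitem{Martel} Y.~Martel. Linear problems related to asymptotic stability of solitons of the generalized KdV equations. \emph{SIAM J. Math. Anal.}, 38:759--781, 2006.

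\bibitem{Mizumachi} T.~Mizumachi. Asymptotic stability of $N$-solitons of the FPU lattices. arXiv:0906.1320, 2009.

\bibitem{MP} T.~Mizumachi and R.~L. Pego. Asymptotic stability of Toda lattice solitons. \emph{Nonlinearity}, 21:2099--2111, 2008.

\bibitem{MT} T.~Mizumachi and N.~Tzvetkov. $L^2$-stability of solitary waves for the KdV equation via Pego and Weinstein's method. \emph{RIMS K\^oky\^uroku Bessatsu}, B49:33--63, 2014.

\bibitem{PW} R.~L. Pego and M.~I. Weinstein. Asymptotic stability of solitary waves. \emph{Comm. Math. Phys.}, 164:305--349, 1994.

\bibitem{Sachs} R.~L. Sachs. Completeness of derivatives of squared Schr\"odinger eigenfunctions and explicit solutions of the linearized KdV equation. \emph{SIAM J. Math. Anal.}, 14:674--683, 1983.

\bibitem{WH} R.~W.~S. Westdorp and H.~J. Hupkes. Soliton amplification in the Korteweg-de Vries equation by multiplicative forcing. arXiv:2404.01755, 2024.

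\bibitem{WH2} R.~W.~S. Westdorp and H.~J. Hupkes. Stability of stochastically forced solitons in the Korteweg-de Vries equation. arXiv:2504.17407, 2025.

\end{thebibliography}

\end{document}
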